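\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}

\let\ge=\geqslant
\let\le=\leqslant
\let\ptl=\partial
\let\Sg=\Sigma
\let\sg=\sigma
\let\eps=\varepsilon
\let\Om=\Omega

\newcommand{\rr}{\mathbb{R}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The isoperimetric profile via Bochner's formula]{The differential
inequality for the isoperimetric profile of a convex body via Bochner's formula}
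\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C20, 49Q20}
\keywords{Isoperimetric profile, convex body, differential inequality,
Bochner's formula, phase transitions}

\begin{abstract}
We give a new proof of the theorem of V.~Bayle and C.~Rosales that a lower
bound on the Ricci curvature of a smooth convex body implies a sharp second
order differential inequality for its isoperimetric profile. Isoperimetric
regions are replaced with smooth solutions of a semilinear Neumann problem,
and the inequality is read off from Bochner's formula.

The proof needs no regularity theory for isoperimetric hypersurfaces, no
cut-off functions around their singularities, and no second variation formula
for the area. This includes the case of equality, where we show directly that
every minimizer has a smooth, totally umbilical boundary.
\end{abstract}

\maketitle

\section{Introduction}

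Let $\Om$ be a smooth domain with compact closure in a Riemannian manifold
$(M^{n+1},g)$. Its \emph{isoperimetric profile} $I_\Om(V)$ is the least
relative perimeter of a subset of $\Om$ of volume $V$, and the sets that attain
this value are called \emph{minimizers}. V.~Bayle and C.~Rosales
\cite[Theorem 3.2]{BR} proved that, if $\Om$ is convex and $\ric\ge n\delta$ on
$\Om$, then $Y_\Om=I_\Om^{(n+1)/n}$ satisfies
\begin{equation}
\label{eq:intro}
Y_\Om''\le -(n+1)\,\delta\,Y_\Om^{(1-n)/(1+n)}
\end{equation}
at every volume, in the sense of upper second derivatives. They also described
the minimizers at any volume where equality holds. Their comparison theorems,
among them a L\'evy--Gromov inequality for convex bodies, come from integrating
\eqref{eq:intro}. Earlier inequalities of this kind are due to C.~Bavard and
P.~Pansu \cite{BP}, F.~Morgan and D.~Johnson \cite{MJ} and V.~Bayle \cite{Ba}
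for closed manifolds, and to P.~Sternberg and K.~Zumbrun \cite{SZ2} and
E.~Kuwert \cite{K} for Euclidean convex bodies.

The proof in \cite{BR} moves the boundary of a minimizer with unit normal
speed. To justify this one needs the regularity theory of minimizers, both in
$\Om$ and along $\ptl\Om$, the bound on the dimension of the singular set,
cut-off functions of small energy around that set, and the second variation of
area with free boundary. This remains the usual route for compact manifolds, see
the notes by G.~Antonelli \cite{A}. Another one, valid in a large class of
non-smooth spaces, was found by G.~Antonelli, E.~Pasqualetto, M.~Pozzetta and
D.~Semola \cite{APPS}. They replace the deep regularity theory with a Laplacian
comparison theorem for the distance to a minimizer, which in turn rests on the
topological regularity of minimizers, the propagation of Laplacian bounds by the
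Hopf--Lax semigroup, and the localization technique.

In this paper we obtain the whole theorem of \cite{BR} by computing with smooth
functions on $\overline\Om$. In Section~\ref{sec:prelim} we approximate the
perimeter by an explicit phase transition energy, whose critical points are
smooth by linear elliptic theory. In Section~\ref{sec:ineq} we place a parabola
below $Y_\Om$ at the ends of a short interval, and use it to produce a local
minimum $u$ of a perturbation of that energy (Lemma~\ref{lem:main}). The
variation $u+t\,|\nabla u|$ moves all the level sets of $u$ with unit speed, and
it is admissible however singular they may be. Bochner's formula then gives
\eqref{eq:intro} (Theorem~\ref{th:main}). Section~\ref{sec:equality} is needed
only for the case of equality. There the level sets are almost umbilical, so
that the boundary of a minimizer is a union of smooth discs, obtained by solving
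ordinary differential equations. Two different discs cannot come close to each
other, essentially because $\pi<4$.

Several ideas are borrowed from the theory of phase transitions. The
approximation of the perimeter is that of L.~Modica and S.~Mortola \cite{MM},
\cite{Mo}, and our way of finding local minima follows R.~Kohn and P.~Sternberg
\cite{KS}. The closest precedent is the work of P.~Sternberg and K.~Zumbrun
\cite{SZ1}, who tested stability with $|\nabla u|$ in Euclidean convex domains;
see \cite{FSV} for manifolds. The identification of the Lagrange multiplier with
a mean curvature goes back to S.~Luckhaus and L.~Modica \cite{LM}.
Y.~Tonegawa~\cite{T} passed the curvature bound of \cite{SZ1} to the limit, in
the weak formulation of J.~Hutchinson~\cite{H}, of which \eqref{eq:weak} below
is a variant. Test functions lying below the profile appear in the work of L.~Ni
and K.~Wang \cite{NW}, and singling out a set by a penalization is a familiar
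device, see for instance \cite{CL}. As far as we know, these tools have not been
used before to prove \eqref{eq:intro} or to treat its equality case. We prove
everything that we need from these works.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The isoperimetric profile}
From now on $\Om$ is a smooth connected open set with compact closure in
$(M^{n+1},g)$, $n\ge1$, and $\h_k$ is the $k$-dimensional Hausdorff measure.
Integrals refer to the Riemannian measure of the indicated set, which is $\Om$
if none is indicated. The relative perimeter of a measurable set $E$ is
\[
\pp(E,\Om)=\sup\Big\{\int_E\dv X:\ X\text{ smooth with compact support in }
\Om,\ |X|\le1\Big\}.
\]
We put $I_\Om(V)=\inf\{\pp(E,\Om):E\subseteq\Om,\ \vol(E)=V\}$,
$Y_\Om=I_\Om^{(n+1)/n}$, and
\[
\overline{D^2Y_\Om}(V)=\limsup_{h\to0}\,
\frac{Y_\Om(V+h)+Y_\Om(V-h)-2\,Y_\Om(V)}{h^2}.
\]
If $E$ has finite perimeter, $\pp_E$ denotes the total variation measure of
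$\chi_E$ in $\Om$, seen as a measure on $M$. As usual, we modify $E$ on a null
set so that $\Lambda=\overline{\ptl E\cap\Om}$ is the support of $\pp_E$.

Besides the coarea formula, we use three textbook facts about arbitrary sets of
finite perimeter, see \cite[Chapter 3]{AFP}. The third one is used only in
Section~\ref{sec:equality}.
\begin{itemize}
\item[(P1)] Bounded sequences in $BV(\Om)$ subconverge in $L^1$, and the total
variation in an open set is lower semicontinuous in $L^1$. Hence minimizers
exist, and $I_\Om>0$ on $(0,\vol(\Om))$.
\item[(P2)] A set of finite perimeter in $\Om$ is the limit in $L^1$, with
convergence of the perimeters, of sets $\{d>0\}$, where
$d\in C^\infty(\overline\Om)$ and $0$ is a regular value of $d$ and of
$d|_{\ptl\Om}$.
\item[(P3)] $\pp_E$ is the restriction of $\h_n$ to a Borel set
$\ptl^*E\subseteq\Lambda\cap\Om$.
\end{itemize}

The next lemma is the standard way of adjusting volumes.

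\begin{lemma}
\label{lem:volume}
Given $E\subset\Om$ with $0<\vol(E)<\vol(\Om)$, there are $c,\gamma>0$ such that
\[
I_\Om(v)\le\big(1+c\,|v-\vol(F)|\big)\,\pp(F,\Om)
\]
whenever $F\subseteq\Om$, $\vol(F\triangle E)<\gamma$ and $|v-\vol(F)|<\gamma$.
\end{lemma}

\begin{proof}
As $\chi_E$ is not constant, some field $X$ with compact support in $\Om$ has
$\int_E\dv X=2$. Let $\phi_t$ be its flow. If $\gamma$ is small, then
$\frac{d}{dt}\vol(\phi_t(F))=\int_{\phi_t(F)}\dv X\ge1$ for $|t|\le\gamma$. So
$\phi_t(F)$ has volume $v$ for some $|t|\le|v-\vol(F)|$, and $\phi_t$ multiplies
perimeters by at most $1+c\,|t|$.
\end{proof}

\subsection{An approximation of the perimeter}
For $u\in H^1(\Om)$ and $\eps>0$ we define
\[
\ff_\eps(u)=\frac12\int\Big(\eps\,|\nabla u|^2+\frac{\sin^22u}{\eps}\Big),
\qquad w=\sin^2u.
\]
The letter $w$ always has this meaning, and $w_k=\sin^2u_k$. The function $w$
plays the role of a characteristic function. Since
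$\nabla w=\sin 2u\,\nabla u$, we have $\int|\nabla w|\le\ff_\eps(u)$.

\begin{lemma}[after \cite{MM}, \cite{Mo}]
\label{lem:mm}
\emph{(i)} If $\eps_k\to0$ and $\int w_k\to v$, then
$\liminf\ff_{\eps_k}(u_k)\ge I_\Om(v)$.

\emph{(ii)} If $E\subseteq\Om$ has finite perimeter, there are $\eps_k\to0$ and
$u_k\in H^1(\Om)$ such that $w_k\to\chi_E$ in $L^1$ and
$\ff_{\eps_k}(u_k)\to\pp(E,\Om)$.
\end{lemma}

\begin{proof}
(i) We may assume that the energies converge to a finite limit. Then $w_k$ is
bounded in $BV(\Om)$ and $4\int w_k(1-w_k)=\int\sin^22u_k\to0$. So $w_k$
subconverges to the characteristic function of a set of volume $v$, and (P1)
applies.

(ii) By a diagonal argument we may take $E=\{d>0\}$ as in (P2). Dividing $d$ by
$(d^2+|\nabla d|^2)^{1/2}$, we get $|\nabla d|=1$ on $\{d=0\}$. For
$u=\arctan e^{2d/\eps}$ we have $w\to\chi_E$ as $\eps\to0$, and
\[
\ff_\eps(u)=\int\frac{1+|\nabla d|^2}{2\,\eps\cosh^2(2d/\eps)}\longrightarrow
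\h_n(\{d=0\})
\]
by the coarea formula, because $\int_\rr\cosh^{-2}(2t)\,dt=1$.
\end{proof}

\subsection{Convex bodies and Bochner's formula}
Fix a smooth vector field $Z$ on $M$ that agrees with the outer unit normal
along $\ptl\Om$. The second fundamental form of $\ptl\Om$ for the inner normal
is $\II(e,e)=\ip{\nabla_eZ}{e}$. We call $\Om$ a \emph{convex body} if each pair
of its points is joined within $\Om$ by a minimizing geodesic of $M$. This
implies $\II\ge0$, which is all that we use.

Let $u\in C^\infty(\overline\Om)$. Where $\nabla u\ne0$, the level sets of $u$
have unit normal $N=\nabla u/|\nabla u|$ and second fundamental form
\[
\sg(e,e')=-\ip{\nabla_eN}{e'}=-\frac{\nabla^2u\,(e,e')}{|\nabla u|},
\qquad e,e'\perp N.
\]
Integrands containing $N$ or $\sg$ are taken to be zero where $\nabla u=0$.

\begin{lemma}[after \cite{SZ1}]
\label{lem:bochner}
Suppose that $\ip{\nabla u}{Z}=0$ on $\ptl\Om$, and let
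\[
Q(u)=\int\big(|\sg|^2+\ric(N,N)\big)\,|\nabla u|^2
+\int_{\ptl\Om}\II(N,N)\,|\nabla u|^2.
\]
Then $\int\big(\,|\nabla|\nabla u||^2+\ip{\nabla u}{\nabla\Delta u}\big)\le-Q(u)$.
\end{lemma}

\begin{proof}
Differentiating the boundary condition along $\nabla u$ gives
$\frac12Z(|\nabla u|^2)=-\II(\nabla u,\nabla u)$ on $\ptl\Om$. Hence Bochner's
formula integrates to
\[
\int\big(|\nabla^2u|^2+\ip{\nabla u}{\nabla\Delta u}
+\ric(\nabla u,\nabla u)\big)=-\int_{\ptl\Om}\II(\nabla u,\nabla u).
\]
The differential of the Lipschitz function $|\nabla u|$ is $\nabla^2u(N,\cdot)$
where $\nabla u\neq0$, and it vanishes almost everywhere on $\{\nabla u=0\}$.
So $|\nabla^2u|^2\ge|\nabla|\nabla u||^2+|\sg|^2\,|\nabla u|^2$ almost
everywhere.
\end{proof}

\section{The differential inequality}
\label{sec:ineq}

We first turn a lower bound on $\overline{D^2Y_\Om}(V)$ into an upper bound on
$Q$ for some smooth approximations of a given minimizer. No assumption on the
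curvature is made at this stage.

\begin{lemma}
\label{lem:main}
Let $E$ be a minimizer of volume $V\in(0,\vol(\Om))$ and perimeter $P$, and let
$D\le\overline{D^2Y_\Om}(V)$ be a real number. There are $H\in\rr$, numbers
$\eps_k\to0$, and smooth functions $u_k:\overline\Om\to[0,\pi/2]$ and
$f_k:\overline\Om\to\rr$, such that
\begin{itemize}
\item[(i)] $w_k\to\chi_E$ in $L^1$, $\ff_{\eps_k}(u_k)\to P$, and $f_k\to nH$
uniformly.
\item[(ii)] Each triple $(\eps_k,u_k,f_k)$ solves
\begin{equation}
\label{eq:euler}
\eps\,\Delta u=\eps^{-1}\sin4u-f\sin2u\ \text{ in }\Om,\qquad
\ip{\nabla u}{Z}=0\ \text{ on }\ptl\Om.
\end{equation}
\item[(iii)] $\limsup\,\eps_k\,Q(u_k)\le nH^2P-\frac{n}{n+1}\,P^{2-1/n}\,D$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: parabolas.} Choose $h_k\downarrow0$ with
\[
Y_\Om(V+h_k)+Y_\Om(V-h_k)-2\,Y_\Om(V)>(D-1/k)\,h_k^2,
\]
and let $J_k=[V-h_k,V+h_k]$. Let $p_k$ be the polynomial with $p_k''=D-1/k$ and
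$p_k(V)=Y_\Om(V)$ whose slope at $V$ is that of the chord of $Y_\Om$ over $J_k$.
Then $p_k<Y_\Om$ at both ends of $J_k$. Lemma~\ref{lem:volume} with $F=E$ gives
$Y_\Om(V\pm h_k)\le Y_\Om(V)+O(h_k)$, so the slopes $p_k'(V)$ are bounded, and
we may assume that they converge. For large $k$ the function
$q_k=p_k^{n/(n+1)}$ is smooth on $J_k$, and
\begin{equation}
\label{eq:ends}
q_k(V)=P,\qquad q_k(V\pm h_k)<I_\Om(V\pm h_k).
\end{equation}
Since $p_k''=\frac{n+1}{n}\,q_k^{1/n}\big(q_k''+(q_k')^2/(nq_k)\big)$, there is
$H\in\rr$ such that, uniformly on $J_k$,
\begin{equation}
\label{eq:q}
q_k\to P,\qquad q_k'\to nH,\qquad
q_k''\to\kappa:=\frac{n}{n+1}\,P^{-1/n}D-\frac{nH^2}{P}.
\end{equation}

\emph{Step 2: minimization.} Fix $\eta>0$ and $\psi\in C^\infty(\overline\Om)$
with $|\psi|\le1$ and $\int|\psi-(1-2\chi_E)|\le\eta$. Put
$L(w)=\int\psi\,(w-\chi_E)$. As $0\le w\le1$, we have
\begin{equation}
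\label{eq:select}
\int|w-\chi_E|=\int(1-2\chi_E)\,(w-\chi_E)\le L(w)+\eta.
\end{equation}
For fixed $k$ and $\eps$ we minimize
\[
\GG(u)=\ff_\eps(u)-q_k\Big(\int w\Big)+\frac\eta2\,L(w)^2
\qquad\text{among all }u\in H^1(\Om)\text{ with }\int w\in J_k.
\]
Replacing $u$ with $\dist(u,\pi\mathbb{Z})$ changes neither $w$ nor
$\ff_\eps(u)$. So the direct method provides a minimum point with values in
$[0,\pi/2]$.

Keep $k$ fixed and let $\eps\to0$ along the sequence of
Lemma~\ref{lem:mm}\,(ii). The functions given there are eventually admissible,
so that $\limsup\,(\min\GG)\le P-q_k(V)=0$. If $\int w$ were an end $v$ of $J_k$
for infinitely many of the minimum points, then Lemma~\ref{lem:mm}\,(i) would
give $I_\Om(v)-q_k(v)\le0$, against \eqref{eq:ends}. Hence we can choose
$\eps_k<1/k$ and a minimum point $u_k$ such that $\GG(u_k)\le1/k$ and
$v_k=\int w_k$ is \emph{interior} to $J_k$.

Now let $k\to\infty$. We have
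$\ff_{\eps_k}(u_k)+\frac\eta2L(w_k)^2\le P+o(1)$, while
$\liminf\ff_{\eps_k}(u_k)\ge P$ by Lemma~\ref{lem:mm}\,(i). Together with
\eqref{eq:select}, this yields
\begin{equation}
\label{eq:conv}
\ff_{\eps_k}(u_k)\to P,\qquad L(w_k)\to0,\qquad
\limsup\int|w_k-\chi_E|\le\eta.
\end{equation}
The proof of Lemma~\ref{lem:mm}\,(i) also shows that
$\liminf\int|\nabla w_k|\ge P$, and so $\int|\nabla w_k|\to P$.

\emph{Step 3: variations.} Since $v_k$ is interior to $J_k$, the function $u_k$
is a local minimum of $\GG$ with no constraint. Thus it is a weak solution of
\eqref{eq:euler} with
\[
f_k=q_k'(v_k)-\eta\,L(w_k)\,\psi,
\]
and $u_k\in C^\infty(\overline\Om)$ by the regularity theory for the linear
Neumann problem. Note that $f_k\to nH$ in $C^1(\overline\Om)$. We omit the index
$k$ for a moment and set $m=4\eps^{-1}\cos4u-2f\cos2u$. For any Lipschitz
function $\varphi$,
\[
0\le\frac{d^2}{dt^2}\Big|_{t=0}\GG(u+t\varphi)
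=\int\big(\eps\,|\nabla\varphi|^2+m\,\varphi^2\big)
-q''(v)\Big(\int\varphi\sin2u\Big)^2+\eta\Big(\int\psi\,\varphi\sin2u\Big)^2.
\]
Take $\varphi=|\nabla u|$. Then $\varphi\sin2u=|\nabla w|$, and differentiating
\eqref{eq:euler} we get
$m\,\varphi^2=\eps\ip{\nabla u}{\nabla\Delta u}+\ip{\nabla f}{\nabla w}$. By
Lemma~\ref{lem:bochner},
\[
\eps\,Q(u)\le\big(\eta-q''(v)\big)\Big(\int|\nabla w|\Big)^2
+\int\ip{\nabla f}{\nabla w}.
\]
Therefore $\limsup\eps_k\,Q(u_k)\le(\eta-\kappa)\,P^2$. The numbers $H$ and
$\kappa$ do not depend on $\eta$, and $-\kappa P^2$ is the bound in (iii). In
view of \eqref{eq:conv}, a diagonal sequence with $\eta\to0$ has all the
required properties.
\end{proof}

We are ready for the theorem of V.~Bayle and C.~Rosales.

\begin{theorem}
\label{th:main}
Let $\Om$ be a smooth convex body in $(M^{n+1},g)$ on which $\ric\ge n\delta$.
Then
\begin{equation}
\label{eq:main}
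\overline{D^2Y_\Om}(V)\le-(n+1)\,\delta\,Y_\Om(V)^{(1-n)/(1+n)}
\qquad\text{for all }V\in(0,\vol(\Om)).
\end{equation}

Suppose that \eqref{eq:main} is an equality at some volume, and let $E$ be any
minimizer of that volume. Then $\Lambda=\overline{\ptl E\cap\Om}$ is a smooth
and totally umbilical hypersurface, and its unit normal $N$ satisfies
$\ric(N,N)=n\delta$ on $\Lambda$ and $\II(N,N)=0$ on $\Lambda\cap\ptl\Om$.

For a half-space $\hh^{n+1}_\delta$ of the simply connected space form of
curvature $\delta$, \eqref{eq:main} is an equality at every volume.
\end{theorem}

\begin{proof}
Let $E$ be a minimizer of volume $V$ and perimeter $P$. The right side of
\eqref{eq:main} is $D_0=-(n+1)\,\delta\,P^{(1-n)/n}$. We take a real number
$D\le\overline{D^2Y_\Om}(V)$, apply Lemma~\ref{lem:main}, and show that
$D\le D_0$. We omit the index $k$, and all limits are taken as $k\to\infty$.

Put $a=\eps^{1/2}\,|\nabla u|$ and $b=\eps^{-1/2}\sin2u$, so that
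$\nabla w=ab\,N$ and $\ff_\eps(u)=\frac12\int(a^2+b^2)$. As
$\ff_\eps(u)\to P$ and $\liminf\int ab\ge P$ by (P1), we have
\begin{equation}
\label{eq:equi}
\int ab\to P,\qquad\int(a-b)^2\to0.
\end{equation}
In particular, the differences between $a^2$, $b^2$ and $ab$ tend to zero in
$L^1$.

Let $\tau=\tr\sg-nH$. By Lemma~\ref{lem:main}\,(iii) and the assumptions on
$\ric$ and $\II$, the integrals $\int|\sg|^2a^2$ are bounded, so
$\int\tau^2a^2\le C^2$ for some constant $C$. We claim that
\begin{equation}
\label{eq:tau}
\int\tau\,a^2\to0.
\end{equation}
For a smooth field $X$, the divergence theorem applied to
$\frac12(a^2+b^2)\,X-\eps\ip{X}{\nabla u}\nabla u$ gives, by \eqref{eq:euler},
\begin{equation}
\label{eq:stress}
\int_{\ptl\Om}\frac{a^2+b^2}{2}\,\ip{X}{Z}
=\int\Big(\frac{a^2+b^2}{2}\,\dv X-a^2\ip{\nabla_NX}{N}+f\,ab\,\ip{X}{N}\Big).
\end{equation}
Suppose that $X$ has compact support in $\Om$ and $|X|\le1$. The divergence
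theorem on the regular level sets of $w$ and the coarea formula give
\[
\int\big(\dv X-\ip{\nabla_NX}{N}\big)\,ab=-\int\tr\sg\,\ip{X}{N}\,ab.
\]
Comparing the two identities and using \eqref{eq:equi}, we get
$\int\tau\ip{X}{N}\,ab\to0$. Since $\tau a$ is bounded in $L^2$, also
$\int\tau\ip{X}{N}\,a^2\to0$. Moreover,
$\int\ip{X}{N}\,a^2=\int\ip{X}{\nabla w}+o(1)\to-\int_E\dv X$. Hence
\[
\limsup\Big|\int\tau\,a^2\Big|
\le C\,\limsup\Big(\int\big(1-\ip{X}{N}\big)^2a^2\Big)^{1/2}
\le C\,\Big(2P+2\int_E\dv X\Big)^{1/2}.
\]
By the definition of perimeter, the infimum over $X$ of the last term is zero.
This proves \eqref{eq:tau}.

Now consider the non-negative quantity
\[
R=\int\big(|\sg-Hg|^2+\ric(N,N)-n\delta\big)\,a^2+\int_{\ptl\Om}\II(N,N)\,a^2,
\]
where $g$ is restricted to the level sets. As
$|\sg|^2=|\sg-Hg|^2+2H\tau+nH^2$, we deduce from \eqref{eq:equi} and
\eqref{eq:tau} that $\eps\,Q(u)=R+nH^2P+n\delta P+o(1)$. So
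Lemma~\ref{lem:main}\,(iii) becomes
\begin{equation}
\label{eq:deficit}
0\le\limsup R\le\frac{n}{n+1}\,P^{2-1/n}\,(D_0-D),
\end{equation}
and \eqref{eq:main} follows. The assertion about equality will be derived from
\eqref{eq:deficit} in Section~\ref{sec:equality}.

Finally, by reflection and the classical isoperimetric inequality in space
forms, half-balls centered on $\ptl\hh_\delta^{n+1}$ are minimizers in
$\hh_\delta^{n+1}$. The one of radius $r$ has perimeter $P=\omega\,s(r)^n$,
where $\omega$ is a constant and $s''=-\delta s$, and its volume satisfies
$dV/dr=P$. Thus $dY/dV=(n+1)\,\omega^{1/n}s'$ and
$d^2Y/dV^2=-(n+1)\,\delta\,P^{(1-n)/n}$.
\end{proof}

\begin{remark}
The term $\frac\eta2L(w)^2$ serves only to approximate a \emph{prescribed}
minimizer, as the case of equality requires. For \eqref{eq:main} alone one can
drop it, together with the diagonal argument, and let $\chi_E$ be a
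subsequential limit of $w_k$. The proof also covers closed manifolds, for which
the boundary terms are absent.
\end{remark}

\section{The case of equality}
\label{sec:equality}

In this section $E$ is a minimizer, of perimeter $P$, at a volume where
\eqref{eq:main} is an equality. We keep the notation of the previous proof and
take $D=D_0$, so that $R\to0$ by \eqref{eq:deficit}.

\subsection{Almost umbilical level sets}

\begin{lemma}
\label{lem:levels}
There are open sets $E_k\to E$ in $L^1$, bounded in $\Om$ by smooth compact
hypersurfaces $\Sg_k$ which meet $\ptl\Om$ orthogonally along $\ptl\Sg_k$, such
that $\h_n(\Sg_k)\to P$ and
\begin{equation}
\label{eq:umb}
\int_{\Sg_k}\big(|\sg-Hg|+\ric(N,N)-n\delta\big)
+\int_{\ptl\Sg_k}\II(N,N)\longrightarrow0.
\end{equation}
\end{lemma}

\begin{proof}
By Sard's theorem and the Neumann condition, almost every level $\{w_k=s\}$,
$0<s<1$, is a smooth hypersurface orthogonal to $\ptl\Om$. Let $\alpha_k(s)\ge0$
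be the expression in \eqref{eq:umb} for this level. The functions $b$ are
bounded in $L^2(\Om)$, and also in $L^2(\ptl\Om)$ by \eqref{eq:stress} with
$X=Z$. Since $|\nabla w|=ab$, the coarea formula in $\Om$ and in $\ptl\Om$ and
the Cauchy--Schwarz inequality give $\int_0^1\alpha_k=O(R^{1/2})\to0$.

The perimeters $P_k(s)$ of $\{w_k>s\}$ satisfy $\liminf P_k(s)\ge P$ by (P1),
and $\int_0^1P_k=\int ab\to P$. Hence $\int_0^1|P_k-P|\to0$. Lastly,
$\int_0^1\vol(\{w_k>s\}\triangle E)\,ds=\int|w_k-\chi_E|\to0$. We take
$E_k=\{w_k>s_k\}$ for regular values $s_k$ along which the sum of the three
integrands tends to zero.
\end{proof}

Let $\pi:SM\to M$ be the unit tangent bundle, with points $\xi=(x,\nu)$. Push
the area measure of $\Sg_k$ to $SM$ by the normal $N:\Sg_k\to SM$. A subsequence
converges weakly to a measure $\mu$ with compact support $K$. By (P1) we have
$\pi_*\mu\ge\pp_E$, and both measures have mass $P$. Therefore
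\begin{equation}
\label{eq:mu}
\pi_*\mu=\pp_E,\qquad\pi(K)=\Lambda,\qquad\ric(\nu,\nu)=n\delta\ \text{ on }K,
\end{equation}
the last by \eqref{eq:umb}. In particular, $\mu$-almost every point lies over
$\Om$.

For $\xi=(x,\nu)$ and $e\perp\nu$, let $\hat e\in T_\xi SM$ be the velocity of a
curve $(x(t),\nu(t))$ through $\xi$ with $x'=e$ and $\nabla_{x'}\nu=-He$. By a
\emph{tangent field} we mean a smooth map $T$, defined on an open subset of
$SM$, with $T(x,\nu)\in\nu^\perp\subset T_xM$. It determines a vector field
$\hat T$ on that subset, and a function
$\Div T=\sum_i\ip{\nabla_{\hat e_i}T}{e_i}$, where $\{e_i\}$ is an orthonormal
basis of $\nu^\perp$ and $\nabla$ is the pull-back connection. On a hypersurface
$\Sg$ with unit normal $N$, the vector $dN(e)-\hat e$ is vertical and equals
$\nabla_eN+He$. So the chain rule gives
\begin{equation}
\label{eq:chain}
\dv_\Sg(T\circ N)=(\Div T)\circ N+O(|\sg-Hg|).
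\end{equation}
By \eqref{eq:umb} and the divergence theorem on $\Sg_k$, every tangent field on
$SM$ satisfies
\begin{equation}
\label{eq:weak}
\int_{SM}\Div T\,d\mu=\lim_{k\to\infty}\int_{\ptl\Sg_k}\ip{T\circ N}{Z}.
\end{equation}
The right side involves only the values of $T$ on the closed set
\[
B=\{(x,\nu)\in SM:\ x\in\ptl\Om,\ \nu\in T_x(\ptl\Om)\}.
\]

\subsection{Smooth discs in the boundary of a minimizer}

\begin{lemma}
\label{lem:discs}
Each $\xi\in K$ has a neighborhood $W$ in $SM$ with a smooth family of closed
embedded $n$-discs $S(\zeta)\subset M$, $\zeta=(x,\nu)\in W$, such that
$S(\zeta)$ has center $x$ and normal $\nu$ at $x$, and
\begin{equation}
\label{eq:disc}
\pp_E\ge\h_n|_{S(\zeta)\cap\Om}\qquad\text{for all }\zeta\in K\cap W.
\end{equation}
If $\xi\notin B$, then $S(\xi)\subset\overline\Om$.
\end{lemma}

\begin{proof}
Let $T$ be a tangent field on an open set $O\subseteq SM\setminus B$, and
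$\phi_t$ the local flow of $\hat T$ in $O$. For $\varphi\in C_0^\infty(O)$,
equation \eqref{eq:weak} applied to $\varphi T$ reads
$\int_{SM}(\hat T\varphi+\varphi\Div T)\,d\mu=0$. The functions
$\varphi_t=(\varphi\circ\phi_t)\exp\int_0^t(\Div T)\circ\phi_s\,ds$ solve
$\ptl_t\varphi_t=\hat T\varphi_t+\varphi_t\Div T$, so
$\int_{SM}\varphi_t\,d\mu$ is constant in $t$. We conclude that
\begin{equation}
\label{eq:invariance}
\text{the flow of $\hat T$ preserves $K$ and the $\mu$-null sets, as long as the
orbits avoid $B$.}
\end{equation}

Choose tangent fields $T_1,\dots,T_n$ near $\xi$ which form a basis of
$\nu^\perp$ at each point, and call $\phi^i$ the flow of $\hat T_i$. For
$t\in\rr^n$ put $\Phi_t=\phi^n_{t_n}\circ\dots\circ\phi^1_{t_1}$. If $r$ and $W$
are small, the sets $S(\zeta)=\{\pi(\Phi_t(\zeta)):|t|\le r\}$ are embedded
discs with the stated centers and normals.

We can arrange that the broken orbit from $\zeta$ to $\Phi_t(\zeta)$ avoids $B$
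whenever both of its ends lie over $\Om$. If $\xi\notin B$, all these orbits
avoid $B$ for small $r$ and $W$, and then
$S(\xi)\subseteq\pi(K)\subset\overline\Om$ by \eqref{eq:invariance}. If
$\xi\in B$, let $\rho$ be the signed distance to $\ptl\Om$. Near $\xi$ the form
$d\rho$ does not vanish on $\nu^\perp$, so we can choose the fields with
$d\rho(T_i)=0$ for $i<n$ and $d\rho(T_n)=1$. Then $\rho$ is monotone along the
broken orbit, which therefore stays over $\Om$.

By (P3) and \eqref{eq:mu}, $\mu$ is concentrated over $\ptl^*E$. So
\eqref{eq:invariance} shows, for each $t$ and $\mu$-almost every $\zeta\in W$,
that $\pi(\Phi_t(\zeta))\notin\Om\setminus\ptl^*E$. By Fubini's theorem,
$S(\zeta)\cap\Om\subseteq\ptl^*E$ up to an $\h_n$-null set for $\mu$-almost
every $\zeta\in W$. This proves \eqref{eq:disc} on a dense subset of $K\cap W$,
and the general case follows by continuity in $\zeta$.
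\end{proof}

To see that there is only one disc near each point, we rescale. Let
$x_j\to p$ in $\overline\Om$ and $r_j\downarrow0$, and apply the maps
$x\mapsto(x-x_j)/r_j$ in normal coordinates at $p$. Along a subsequence, the
images of $\Om$ converge to a set $U$, which is $\rr^{n+1}$ or an open
half-space. The second case occurs only if $p\in\ptl\Om$, and then $\ptl U$ is
parallel to $T_p(\ptl\Om)$. The images of the measures $r_j^{-n}\pp_E$ are
locally bounded by \eqref{eq:cut} below, so they subconverge in $U$ to a measure
$\theta$. If $U$ is a half-space, we extend $\theta$ by reflection in $\ptl U$.
We call $\theta$ a \emph{blow-up}.

\begin{lemma}
\label{lem:planes}
Let $\Pi_1\ne\Pi_2$ be affine hyperplanes. If $U$ is a half-space, assume that
both are orthogonal to $\ptl U$ or that both are parallel to it. Then a blow-up
cannot satisfy $\theta\ge\h_n|_{\Pi_i}$ for both $i=1,2$.
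\end{lemma}

\begin{proof}
For an open set $C\subset M$ we have
\[
\pp(E\cup C,\Om)+\pp(E\setminus C,\Om)\le
2\,\big(P-\pp_E(C)\big)+\h_n(\ptl C\cap\Om).
\]
Indeed, the corresponding inequality for $E_k$ follows by inspecting the
boundaries, and it passes to the limit by (P1). If $\vol(C)$ is small,
Lemma~\ref{lem:volume} bounds each term on the left from below by
$P-cP\vol(C)$. Hence
\begin{equation}
\label{eq:cut}
2\,\pp_E(C)\le\h_n(\ptl C\cap\Om)+2\,cP\vol(C).
\end{equation}
The volume term disappears after rescaling. So $2\,\theta(C)\le\h_n(\ptl C)$ for
every bounded open convex set $C\subset\rr^{n+1}$, provided that $C$ is
symmetric about $\ptl U$ when $U$ is a half-space.

Split $\rr^{n+1}=\rr^2\times\rr^{n-1}$ orthogonally so that each $\Pi_i$ is the
product of a line and $\rr^{n-1}$. If $U$ is a half-space, we move the origin to
$\ptl U$ and arrange that the normal to $\ptl U$ lies in one of the factors. It
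lies in the second one if $\Pi_1$ and $\Pi_2$ meet, and otherwise we can choose
the first one to contain it. Let $C$ be the product of the disc of radius $\ell$
and the $(n-1)$-ball of radius $\ell^2$, both centered at the origin. Let
$\beta$ be the measure of that ball, with $\beta=1$ if $n=1$. As
$\h_n(\Pi_1\cap\Pi_2)=0$, we would have, for $\ell\to\infty$,
\[
(8\ell+o(\ell))\,\beta\le2\,\theta(C)\le\h_n(\ptl C)=(2\pi\ell+O(1))\,\beta.
\]
This is impossible, since $\pi<4$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{th:main}}

Let $p\in\Lambda$, and let $\xi\in K$ be any point over $p$.

First, \emph{if $p\in\ptl\Om$ then $\xi\in B$}. Otherwise
$S(\xi)\subset\overline\Om$, and so $S(\xi)$ is tangent to $\ptl\Om$ at $p$.
Take $\xi_j\to\xi$ in $K$ over points $x_j\in\Om$, and blow up with
$r_j=\dist(x_j,\ptl\Om)$. Then $U$ is a half-space, and the discs $S(\xi_j)$
converge to a hyperplane contained in $U$. By \eqref{eq:disc}, this hyperplane
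and its mirror image contradict Lemma~\ref{lem:planes}.

Next, \emph{$\Lambda$ coincides with $S(\xi)\cap\overline\Om$ near $p$}. We have
$S(\xi)\cap\Om\subseteq\Lambda$ by \eqref{eq:disc}, and $S(\xi)$ is orthogonal
to $\ptl\Om$ at $p$ if $p\in\ptl\Om$. This gives one inclusion. If the other
failed, there would be points $x_j\in\Lambda\setminus S(\xi)$ tending to $p$.
Choose $\xi_j\in K$ over $x_j$. We may assume that $\xi_j\to\xi'\in K$, and we
take the discs $S(\xi_j)$ from the family associated to $\xi'$. Blow up with
$r_j=\dist(x_j,S(\xi))$. Along a subsequence, the discs $S(\xi_j)$ converge to a
hyperplane through the origin, and $S(\xi)$ converges to a hyperplane at
distance $1$ from the origin. If $U$ is a half-space, both are orthogonal to
$\ptl U$, because then $\xi,\xi'\in B$. Again \eqref{eq:disc} contradicts
Lemma~\ref{lem:planes}.

Thus $\Lambda$ is a smooth compact hypersurface which meets $\ptl\Om$
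orthogonally along $\ptl\Lambda=\Lambda\cap\ptl\Om$, and $K$ consists of unit
normals to $\Lambda$. Moreover, $\pp_E=\h_n|_\Lambda$ by (P3) and
\eqref{eq:disc}. From \eqref{eq:mu} we get $\ric(N,N)=n\delta$ on $\Lambda$.

Let $(x,\nu)\in K$ with $x\in\Om$, let $e\perp\nu$, and take a tangent field
with $T(x,\nu)=e$. By \eqref{eq:invariance}, the orbit of $\hat T$ through
$(x,\nu)$ is, for a short time, a curve of unit normals to $\Lambda$. So the
local unit normal field extending $\nu$ has derivative $-He$ in the direction
$e$. Hence $\Lambda$ is totally umbilical.

Finally, consider the tangent field
$T(x,\nu)=\ip{\nabla_\nu Z}{\nu}\,\big(Z-\ip{Z}{\nu}\,\nu\big)$. It is even in
$\nu$, and $\ip{T}{Z}=\II(\nu,\nu)$ on $B$. By \eqref{eq:chain} and the previous
paragraph, $\Div T(x,\nu)=\dv_\Lambda(T\circ N)(x)$ at the points of $K$ over
$\Om$. Using \eqref{eq:mu}, \eqref{eq:weak} and \eqref{eq:umb}, we obtain
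\[
\int_{\ptl\Lambda}\II(N,N)=\int_\Lambda\dv_\Lambda(T\circ N)
=\int_{SM}\Div T\,d\mu=\lim_{k\to\infty}\int_{\ptl\Sg_k}\II(N,N)=0.
\]
As $\II\ge0$, it follows that $\II(N,N)=0$ on $\Lambda\cap\ptl\Om$. \qed

\end{document}
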